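# On the critical dipole moment for $N$ electrons in one and three dimensions

Claude

*Autonomous unpublished manuscript*

Jaramillo, Núñez-Yépez and Salas-Brito (JNS) [1], taking up a question of Connolly and Griffiths [2], found that a one-dimensional dipole has a critical moment once the wave functions are required to vanish at the charges. Their value, $p_{\rm crit}=\pi\epsilon_0\hbar^2/(2qm_e)$, is the threshold for binding a single electron. Any further electron is repelled by those already present, and at large distances this repulsion exceeds the attraction of the dipole.

Here we find the threshold for any number $N$ of electrons, with their full Coulomb interaction, when the charges $\pm Zq$ forming the dipole are large. In one dimension, for each fixed $N\ge2$, it is

$$p_N=p_{\rm crit}\left[1+\frac{4\pi^2N^2}{\left(\ln\frac{64Z}{N-1}-2-2\gamma+o(1)\right)^2}\right],\qquad Z\to\infty, \tag{1}$$

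where $\gamma$ is Euler's constant. We also treat three dimensions. In both cases we determine the largest number of electrons that a dipole of fixed moment can bind.

For one electron in three dimensions, the critical moment of about $1.625$ debye is classical [3]. It has been treated rigorously [4], and the geometric sequence of levels above it is known [5]. The closest work on several electrons is that of Skurski, Gutowski and Simons [6] and of Ferrón, Serra and Kais [7], who studied the two-electron threshold as a function of the charge by numerical and approximate methods. We know of no asymptotic formula for that threshold, nor of a result for general $N$. The rigorous ionization bounds, from Lieb's [8] to the recent bound $Z+CM$ for $M$ positive nuclei [9], are linear in the charge, whereas the answer here is logarithmic. That a Coulomb tail leaves logarithmically many levels of an inverse-square potential is familiar from Efimov physics [10]. Our contribution is the many-electron theorem.

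Let the charges be a distance $d$ apart, so that $p=Zqd$. With $d$ and $\hbar^2/(2m_ed^2)$ as units of length and energy, the Hamiltonian in dimension $D=1$ or $3$ is

$$H_N=\sum_{i=1}^Nh_i+\lambda\sum_{i<j}w_{ij},\qquad h=-\Delta+\frac{\alpha}{|x+a|}-\frac{\alpha}{|x-a|},\qquad w_{ij}=\frac1{|x_i-x_j|}.$$

Here $|a|=1/2$, $\alpha=2m_epq/(4\pi\epsilon_0\hbar^2)$ as in JNS, and $\lambda=\alpha/Z$. We define $H_N$ by its quadratic form on antisymmetric functions with $g$ spin states. For $D=3$, $g=2$. For $D=1$ the wave functions vanish at $x_i=\pm a$ and at $x_i=x_j$. The energies are then independent of spin [11], and we take $g=1$.

Let $E_N=\inf\operatorname{spec}H_N$ and $E_0=0$. We call $N$ *bound* if $E_N<E_{N-1}$. By the HVZ theorem [12], whose localization proof is unaffected by the Dirichlet conditions, the essential spectrum of $H_N$ begins at $E_{N-1}$. Thus $E_N\le E_{N-1}$, and a bound $N$ has a ground state.

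For $D=1$ the interval between the charges decouples. Let $n_0$ be the number of negative eigenvalues of $h$ on it, and call $\alpha$ *exceptional* if zero is an eigenvalue there. The exceptional values are discrete. On the interval $-d^2/dx^2\ge2/(\frac14-x^2)$, while the potential is $-2\alpha x/(\frac14-x^2)$. Hence no $\alpha\le2$ is exceptional, and $n_0=0$ for these values.

A rough estimate indicates what to expect. In one dimension the orbitals have sizes $e^{\pi j/s}$, with $s=\sqrt{\alpha-1/4}$. The last electron therefore sees the others nearly as a point charge. It should be bound if $\alpha/x^2$ exceeds $\lambda(N-1)/x$ at $x=e^{\pi N/s}$, that is, if $\pi N\lesssim s\ln(Z/N)$.

To make this precise, put

$$v(x)=\frac12\left(\frac1{|x-a|}+\frac1{|x+a|}\right),\qquad k=h+bv\quad(b>0).$$

Let $n(b)$ be the number of negative eigenvalues of $k$, including spin. It is nonincreasing in $b$. Write $\omega=\ln Z$, $\Lambda=\ln\omega$ and $\delta=\Lambda^4$.

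**Theorem.** *Let $I\subset(0,\infty)$ be compact and, if $D=1$, free of exceptional values. There is a $Z_0$ such that the following hold for all $\alpha\in I$, $Z\ge Z_0$ and $N\ge2$.*

*(i) If $n(\lambda(N+\delta))\ge N$, then $N$ is bound. If $N>\delta$ is bound, then $n(\lambda(N-\delta))\ge N$.*

*(ii) If $D=1$ and $N\le\omega^{1/5}$, then*
$$n\big(\lambda(N-1+\omega^{-1})\big)\ge N\ \Longrightarrow\ N\text{ is bound}\ \Longrightarrow\ n\big(\lambda(N-1-\omega^{-1})\big)\ge N.$$

*(iii) If $n$ has a constant value $N_c\le\omega^{1/5}$ on $[\lambda e^{-\sqrt\omega},\lambda e^{\sqrt\omega}]$, then $N$ is bound if and only if $N\le N_c$.*

The difficulty is that the last binding energy is of order $(\lambda N)^2$ or less, far below the interaction energy of the inner electrons. We avoid computing total energies by removing electrons from, and adding electrons to, the exact ground state. This device also underlies the extended Koopmans theorem [13].

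Call $N\ge1$ *terminal* if $N$ is bound and $N+1$ is not. We shall show that only finitely many $N$ are bound, and that each terminal $N$ has these properties:

- (T1) $n(\lambda(N+\delta))\le N$. If $N>\delta$, also $N\le n(\lambda(N-\delta))$.
- (T2) If $D=1$ and $N\le2\omega^{1/5}$, then $n(\lambda(N+\omega^{-1}))\le N$. If moreover $N\ge2$, then $N\le n(\lambda(N-1-\omega^{-1}))$.
- (T3) Under the hypothesis of (iii), $N\ge2$ implies $N=N_c$.

The theorem follows by monotonicity of $n$. Indeed, if $1$ is bound and $N$ is not, there is a terminal number below $N$. If $N$ is bound, there is a terminal number at or above $N$. In (ii) one uses (T1) if that number exceeds $2\omega^{1/5}$.

*Notation.* Constants $C,c>0$ depend only on $I$, and $X\prec Y$ means $X\le\omega^CY$. We put $\lg t=1+\max(0,\ln t)$ and
$$r=\tfrac12\big(1+|x-a|+|x+a|\big)\ge1.$$
Then $|r_i-r_j|\le|x_i-x_j|\le r_i+r_j$ and $v\ge1/r$. For $r\ge2$ we have $v=1/r+O(r^{-2})$.

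For $R=1,2,4,\dots$, let $\|f\|_R$ be the $L^2$ norm on the shell $R\le r<2R$. Let $0\le\chi_R\le1$ equal one for $R/4\le r\le8R$, vanish outside $R/8\le r\le16R$, and satisfy $|\nabla\chi_R|\le C/R$.

Hardy's inequality $\|f/|x-y|\|\le2\|\nabla f\|$ holds for $D=3$, and for $D=1$ if $f(y)=0$. It gives

$$h\ge-\tfrac12\Delta-Cr^{-2}. \tag{2}$$

*The one-electron count.* We use spheroidal coordinates, as in [3,5]:
$$\xi=|x+a|+|x-a|=\cosh t,\qquad\eta=|x+a|-|x-a|.$$
For $D=3$, regard $\eta$ as the cosine of a polar angle. Let $Y_j$ be orthonormal eigenfunctions of $-\Delta_{S^2}-\alpha\eta$, with eigenvalues $\mu_0<\mu_1\le\cdots$ and azimuthal numbers $m_j$. For $D=1$, outside the interval, let $Y_\pm$ be the indicators of $\eta=\pm1$, with $\mu_\pm=\mp\alpha$ and $m_\pm=1$.

If $f=(\sinh t)^{1-D/2}\sum_ju_j(t)Y_j$, substitution gives

$$kf=\frac{4(\sinh t)^{1-D/2}}{\xi^2-\eta^2}\sum_j(A_ju_j)Y_j,\qquad A_j=-\frac{d^2}{dt^2}+q_j(t)-s_j^2,$$

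where
$$q_j=\frac{m_j^2-1/4}{\sinh^2t}+\frac b2\cosh t,\qquad s_j^2=-\mu_j-\frac14.$$
Moreover $|f|^2dx$ is a constant times $(\xi^2-\eta^2)|\sum u_jY_j|^2dt\,d\Omega$, and $\sinh^2t\le\xi^2-\eta^2\le\cosh^2t$. The form of $k$ is thus a direct sum of the Friedrichs forms of the $A_j$, together with the interval if $D=1$.

Call a channel *open* if $s_j^2>0$. The number of open channels, and their $s_j$ and $m_j$, are bounded on $I$. A closed channel dominates $-d^2/dt^2-1/(4\sinh^2t)$. This operator has the positive zero-energy solution
$$y_0=\sqrt{\sinh t}\,P_{-1/2}(\cosh t)\asymp\sqrt{t(1+t)},$$
so a closed channel has no negative spectrum.

In an open channel put $t_*=\frac12\ln(1/b)$. Replace $q_j$ by its first term for $t<t_*$, and by $be^t/4$ for $t>t_*$. The change is uniformly $O(b^{1/2})$, so it is bracketed by shifts of $s^2$ of that size. The regular and decaying solutions are now
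$$\sqrt{\sinh t}\,P^{-|m|}_{-1/2+is}(\cosh t),\qquad K_{2is}(\sqrt b\,e^{t/2}).$$
By their series [14], near $t_*$ they are proportional to

$$\frac1s\sin\Big(st+\arg\frac{\Gamma(1+is)}{\Gamma(\frac12+|m|+is)}\Big),\qquad\frac1s\sin\Big(s\ln\frac4b-st+\arg\Gamma(1+2is)\Big),$$

up to errors $O(b^{1/2}t_*)$ in value and derivative. Neither solution has a zero on its side of $t_*$ when $s=0$, which fixes the branches. By Sturm's theorem, an eigenvalue becomes negative each time the sum of the two phases passes a positive multiple of $\pi$. This first happens at some $s>1/\ln(1/b)$, so all the errors affect the phases by $O(b^{1/3})$. Uniformly on $I$, therefore,

$$n(b)=n_0+g\sum_{\rm open}\left\lfloor\frac{s_j\ln(4/b)+\vartheta_{m_j}(s_j)+O(b^{1/3})}{\pi}\right\rfloor_+,\qquad\vartheta_m(s)=\arg\frac{\Gamma(1+is)\Gamma(1+2is)}{\Gamma(\frac12+|m|+is)}. \tag{3}$$

Here $\vartheta_m$ is continuous with $\vartheta_m(0)=0$, and $n_0=0$ for $D=3$.

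*Low-energy orbitals are spread out.* Fix $e_0\ge1$ with $h\ge-e_0$. Let $P_\ell$, $S_\ell$, $Q_\ell$ be the spectral projections onto
$$k<-e_0/\ell^2,\qquad|k|\le e_0/\ell^2,\qquad k>e_0/\ell^2.$$
We claim that for small $b$, $1\le\ell\le1/b$ and $f=S_\ell f$,

$$R^{-1}\|\chi_Rf\|+\|\nabla(\chi_Rf)\|\le C\ell^{-1}\lg(\ell/R)\,\|f\|\qquad\text{for all }R. \tag{4}$$

Take $\|f\|=1$. The gradient bound follows from the bound on the first term, by (2) and
$$\langle\chi f,k\chi f\rangle=\operatorname{Re}\langle\chi^2f,kf\rangle+\|f\nabla\chi\|^2.$$
For the first term we may assume that $\ell/R$ is large. On the one-dimensional interval $k$ is uniformly invertible, so $f$ has norm $O(\ell^{-2})$ there. Elsewhere put $T=\ln\ell$, $F_j=A_ju_j$ and

$$\beta_j^2=\int_T^{T+1}|u_j|^2dt+\int_0^{T+1}e^{2(T-t)}|F_j|^2dt.$$

Then $\sum\beta_j^2\le C\ell^{-2}$ and $\int_0^{T+1}|F_j|\le C\beta_j$. It suffices to prove
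$$|u_j(t)|\le C(1+T-t)\beta_j\qquad(0<t\le T),$$
since integrating the squares against $e^{2t}$ gives (4). Note that $u_j=O(t^{1/2})$ at zero, because $f\in H^2$ for $D=3$ and $f\in H^1_0$ for $D=1$.

In a closed channel choose $T'\in[T,T+1]$ with $|u_j(T')|\le\beta_j$. The maximum principle gives

$$|u_j(t)|\le\beta_j\frac{y_0(t)}{y_0(T')}+\int_0^{T'}y_0(t)y_0(t')\Big(\int_{\max(t,t')}^{T'}y_0^{-2}\Big)|F_j(t')|\,dt'.$$

The kernel is at most $C(T'-t)$, as required.

In an open channel the equation on $[T,T+1]$ gives $|u_j(T)|+|u_j'(T)|\le C\beta_j$. Integrate inward, using $|\sin s(t'-t)|/s\le t'-t$. The function $z=|u_j|/(1+T-t)$ then satisfies
$$z(t)\le C\beta_j+\int_t^T\min(t',1+T-t')\,|q_j(t')|\,z(t')\,dt'.$$
For a fixed $t_0>0$ we have $q_j=O(e^{-2t}+e^{t-T})$ on $[t_0,T]$, so Gronwall's inequality bounds $z$ there. On $(0,t_0]$ use the maximum principle again, with the comparison potential $-1/(4\sinh^2t)-s_j^2$. Its regular solution is $\asymp t^{1/2}$ if $t_0$ is small. This proves (4).

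Now let $k\varphi=-\varepsilon\varphi$, with $\varepsilon>0$ and $\|\varphi\|=1$. The localization identity above, with truncations of $r$ in place of $\chi$, gives

$$\varepsilon\|r\varphi\|^2+b\langle\varphi,r\varphi\rangle\le C. \tag{5}$$

Hence $\langle\varphi,v\varphi\rangle\ge cb$ by Jensen's inequality. On the other hand, (4) gives $\langle\varphi,v\varphi\rangle\le C(b+\sqrt\varepsilon)$. Integrating the Feynman–Hellmann formula for the $j$th binding energy $\varepsilon_j(b)$, we obtain for small $b<b'$

$$n(b')\ge j\ \Rightarrow\ \varepsilon_j(b)\ge c(b'^2-b^2),\qquad n(b')<j\ \Rightarrow\ \varepsilon_j(b)\le Cb'^2. \tag{6}$$

*Each shell holds boundedly many electrons.* Let $N$ be bound, with normalized ground state $\Psi$ and expectations $\langle\cdot\rangle$. Put
$$\Phi=\sqrt N\,\Psi,\qquad W=\sum_{j\ge2}w_{1j},\qquad L=\frac1{\lambda N}.$$
One-electron operators and shell norms refer to $x_1$ unless indexed. By Hardy's inequality $w_{ij}\Psi\in L^2$. The eigenvalue equation may therefore be tested against functions of any symmetry.

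The electrons $2,\dots,N$ have energy at least $E_{N-1}>E_N$. For bounded Lipschitz $F$, symmetric in those electrons, the IMS formula [12] thus gives

$$\langle F\Phi,(h+\lambda W)F\Phi\rangle\le\big\||\nabla F|\Phi\big\|^2. \tag{7}$$

Let $\nu_R$ and $\tilde\nu_R$ count the electrons in the shell $R$ and in $\operatorname{supp}\chi_R$, and put $G=\sum_j\chi_R(x_j)$. For an integer $l\ge0$, take $F=\chi_R(x_1)G^l$. Then (2) and (7) give

$$\|\nabla_1(\chi_RG^l\Phi)\|^2\le C_lR^{-2}\langle\tilde\nu_R^{2l+1}\rangle. \tag{8}$$

For $\kappa>0$ we have the one-electron inequality
$$\chi_R^2\le\chi_R\,\mathbf 1(-\kappa R^2\Delta\le1)\,\chi_R+\kappa R^2\chi_R(-\Delta)\chi_R.$$
Its first term has trace at most $C\kappa^{-D/2}$. Sum it over the electrons in the antisymmetric function $G^l\Psi$, and use the Pauli principle and (8). The finite number $X=\sup_R\langle\nu_R^{2l+1}\rangle$ then satisfies
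$$X\le C_l\kappa^{-D/2}X^{2l/(2l+1)}+C_l\kappa X.$$
Taking $\kappa$ small shows that every moment of $\nu_R$ is bounded, uniformly in $R$, $N$ and $Z$.

Next we adapt Lieb's argument [8]. Let $N\ge2$ and $\mathcal N(R)=\|\mathbf 1(r\ge R)\Phi\|^2$. In (7) take truncations of a function equal to $0$ for $r_1\le R/2$, to $\sqrt{r_1}$ for $r_1\ge R$, and linear in between. Symmetrizing the pairs gives
$$\sum_{i:\,r_i\ge R}\ \sum_{j\ne i}\frac{r_i}{r_i+r_j}\ge\frac{N-1}2\,\#\{i:r_i\ge R\}.$$
Hence $\mathcal N(R)\le C(L/R)\,\mathcal N(R/2)$. Since also $\mathcal N(R/2)\le\mathcal N(R)+C$, we get $\mathcal N(L)\le C$. Summation and iteration then yield

$$\mathcal N(R)\le C\lg(L/R),\qquad\mathcal N(R)\le C_l(L/R)^l\quad(R\ge L). \tag{9}$$

The first bound also holds for $N=1$. In particular $N=\mathcal N(1)\le C\omega$. Thus finitely many $N$ are bound, $L$ is large, and powers of $N$ can be absorbed in $\prec$. For $N\ge2$ we also have $\langle\sum r_i\rangle\le CL$.

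From now on $\lambda^2\le b\le\lambda N$, $1\le\ell\le L$ and $U=\lambda W-bv$. Let $u$ denote any of $w_{1j}$, $1/|x_1\pm a|$ or $v$. Hardy's inequality, (8) and (4) give

$$\|u\Phi\|_R\le\frac CR\langle\tilde\nu_R\rangle^{1/2},\qquad\|r^{-1}S_\ell\|\prec\frac1\ell,\qquad\|S_\ell u\Phi\|\prec\frac1\ell. \tag{10}$$

For $b=\lambda N$ there is a cancellation:

$$\|U\Phi\|_R\le C\lambda R^{-1}\lg(L/R). \tag{11}$$

For $R=1$ this follows from $N\le C\lg L$. For $R\ge2$ and $x_1$ in the shell,
$$|w_{1j}-v|\le w_{1j}\mathbf 1(R/2<r_j<4R)+CR^{-1}\min(1,r_j/R).$$
Summed over $j$, the first terms contribute at most $2\|G\nabla_1(\chi_R\Phi)\|\le C/R$, by Hardy's inequality and (8). The second terms are bounded by Hölder's inequality, since (9) and the moment bounds give $\langle\nu_{R'}^4\rangle^{1/4}\le C\min(1,L/R')$ for $N\ge2$.

*Removing and adding an electron.* Let $M$ be a spectral projection of $k$. Testing the eigenvalue equation with $M\Phi$ and using $E_{N-1}>E_N$ gives

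$$\langle M\Phi,kM\Phi\rangle\le|\langle M\Phi,U\Phi\rangle|. \tag{12}$$

Let $\varphi=S_\ell\varphi$ be normalized, with $k\varphi=-\varepsilon\varphi$, and let $\mathsf c^*$ and $\mathsf c$ create and annihilate it. Write $\mathcal E$ for the form of $H-E_N$ on Fock space. For an antisymmetric $\Xi$, let $\Phi'(x)$ be the vector obtained by annihilating an electron at $x$. Evaluating the anticommutator $\{\mathsf c,[H,\mathsf c^*]\}$ gives

$$\mathcal E(\mathsf c^*\Xi)=\langle\varphi,h\varphi\rangle\|\Xi\|^2+\lambda J+\mathcal E(\Xi)+\mathcal E(\mathsf c\Xi)-2\operatorname{Re}\mathcal E(\Xi,\mathsf c^*\mathsf c\Xi), \tag{13}$$

where, with spins summed,
$$J=\frac12\iint\frac{\|\varphi(x)\Phi'(y)-\varphi(y)\Phi'(x)\|^2}{|x-y|}\,dx\,dy.$$
The identity is algebraic for a truncated interaction and extends by dominated convergence.

If $\|\chi_R\Phi'\|+R\|\nabla(\chi_R\Phi')\|\le C$ for all $R$, then

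$$J\le\|\Phi'\|^2\langle\varphi,v\varphi\rangle+C\ell^{-1}\big\|\min(1,r/\ell)^{1/4}\Phi'\big\|. \tag{14}$$

To see this, first consider the region $\frac12\le r(y)/r(x)\le2$. For $x$ in the shell $R$, insert $\chi_R(x)\chi_R(y)$. The difference in $J$ vanishes at $x=y$, so the Schwarz and Hardy inequalities bound this part by
$$C\ell^{-1}\sum_R\lg(\ell/R)\,\|\chi_R\varphi\|\,\|\chi_R\Phi'\|.$$
Outside that region expand the square. The exchange term is at most
$$C\Big(\sum_RR^{-1/2}\|\varphi\|_R\|\Phi'\|_R\Big)^2.$$
In the direct term use $|x-y|^{-1}\le v(x)+2r(y)r(x)^{-2}\mathbf 1(r(y)\le r(x))$. This gives the first term of (14), plus at most
$$C\sum_RR\,\|\Phi'\|_R^2\,\|\mathbf 1(r\ge R)\varphi/r\|^2.$$
Each of these three errors is bounded as in (14), using (4) for $R\le\ell$ and the Schwarz inequality.

Assume from now on that $N$ is terminal. Take $\Xi=\Psi$ in (13). The left side is nonnegative, because $E_{N+1}=E_N$. With $M=|\varphi\rangle\langle\varphi|$, the eigenvalue equation gives $\mathcal E(\mathsf c\Psi)=\varepsilon\|\mathsf c\Psi\|^2-\langle M\Phi,U\Phi\rangle$. Therefore

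$$\varepsilon\big(1-\|\mathsf c\Psi\|^2\big)\le(\lambda N-b)\langle\varphi,v\varphi\rangle+C\lambda\ell^{-1}\lg(L/\ell)+|\langle M\Phi,U\Phi\rangle|. \tag{15}$$

On the full tensor product, let $\Pi_\ell$ project onto $\sum_i(P_\ell)_i=\operatorname{rank}P_\ell$. For antisymmetric functions this means that all orbitals of $P_\ell$ are occupied. We have

$$\|Q_\ell\Phi\|\prec\lambda\ell,\qquad\|(1-\Pi_\ell)\Psi\|^2\prec\lambda\ell. \tag{16}$$

For the first bound, apply (10) and (12) to $Q_1$ and to the dyadic pieces $Q_{2\ell'}-Q_{\ell'}\le S_{\ell'}$. For the second, (15) shows that an orbital of energy $-e_0/\ell'^2$ is empty with probability $\prec\lambda\ell'$. By (3) there are $O(\omega)$ such orbitals.

*The inner region decouples.* Let $M=S_\ell MS_\ell$ be a contraction on the $N$-electron tensor product that commutes with the spectral projections of $k_2,\dots,k_N$. We claim that for $R_0\le\ell$,

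$$|\langle M\Psi,\mathbf 1(r_1<R_0)\,u\Psi\rangle|\prec\ell^{-1}(R_0/\ell)^{1/14}. \tag{17}$$

It suffices to treat $u=1/|x_1-y|$, with $y=x_2$ or $y=\pm a$. Write
$$R_0=\kappa^7\ell,\qquad R_1=\kappa^6\ell,\qquad\rho=\kappa^4\ell.$$
By (10), $\|r^{-1}M\|\prec1/\ell$ and $\|\mathbf 1(r_1<R_0)r_1u\Psi\|\prec1$. We may therefore assume $\kappa<1/2$ and $R_0>1$. Split the integral into three parts.

First take $|x_1-y|<\kappa r_1$. Uniformly in $y$,
$$\|\mathbf 1(|x-y|<2\kappa R)\chi_Rf\|\le C\kappa^{1/2}R\,\|\nabla(\chi_Rf)\|.$$
This follows from Hardy's inequality for $D=3$ and from the supremum bound for $D=1$. By (4), this part is $\prec\kappa^{1/2}/\ell$.

Second, if $y=x_2$, take $r_2\ge R_1$. There $r_1u\le2\kappa$, so this part is $\prec\kappa/\ell$.

The rest equals $\langle\Psi,X\Psi\rangle$, with $X=M^*r_1^{-1}B$. Here $B$ is a function bounded by $1/\kappa$ and supported in $r_1,r_2<R_1$. (If $y=\pm a$, omit electron 2 throughout.) Thus $\|X\|\prec1/(\kappa\ell)$. With $P=P_\rho$, (10) and (16) give
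$$\|\mathbf 1(r_i<R_1)(1-P_i)\Psi\|\prec R_1/\rho+\lambda\rho\le2\kappa^2.$$
So we may replace $X$ by $XP_1P_2$, with an error $\prec\kappa/\ell$.

Now $P_1X=0$, and $X$ commutes with the $P_i$ of the remaining electrons. Hence $XP_1P_2$ strictly lowers $\sum_iP_i$. On $\Psi$ this sum is at most $\operatorname{rank}P$, so $\Pi_\rho XP_1P_2\Psi=0$. It follows that
$$|\langle\Psi,XP_1P_2\Psi\rangle|\le\|X\|\,\|(1-\Pi_\rho)\Psi\|\prec\kappa/\ell.$$
This proves (17).

*Proof of (T1).* Take $b=\lambda N$, and let $M\le S_\ell$ be a one-electron projection. By (4) and (9), $\|S_\ell\Phi\|\le C\lg(L/\ell)$. Choose $R_0=\ell\omega^{-C}$, with $C$ so large that by (17) the region $r<R_0$ contributes at most $\lambda/\ell$ to $\langle M\Phi,U\Phi\rangle$. Only $O(\Lambda)$ shells lie between $R_0$ and $\ell$. Applying (4) and (11) to the shells outside $R_0$ gives

$$|\langle M\Phi,U\Phi\rangle|\le C\Lambda^3\lambda\ell^{-1}\lg^2(L/\ell). \tag{18}$$

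Put $n'=n(b+\lambda\delta)$ and $\ell_*=1/(\lambda(N+\delta))$. By (6), each of the lowest $n'$ orbitals of $k$ has $\varepsilon\ge c\lambda\delta/\ell_*$. Assign to it the length $\ell=\min(L,\sqrt{e_0/\varepsilon})$, which is at most $C\ell_*$. Then (15), (18) and $L/\ell_*\le1+\delta$ give

$$1-\|\mathsf c\Psi\|^2\le C\frac{\Lambda^3}{\delta}\frac{\ell}{\ell_*}\lg^2\frac L\ell\le C\frac{\lg^2\delta}{\Lambda}\Big(\frac\ell{\ell_*}\Big)^{1/2}.$$

All these orbitals are thus at least half occupied. A dyadic range $[\ell,2\ell)$ therefore contains at most $2\|S_\ell\Phi\|^2\le C\lg^2(L/\ell)$ of them. Summing, their total vacancy is $O(\Lambda^{-1}\lg^4\delta)<1$. Hence $N>n'-1$, that is, $N\ge n'$.

Now let $N>\delta$, and put $\tau=\Lambda^{7/2}\lambda/L\le L^{-2}$. Apply (12) and (18) to dyadic pieces of $\mathbf 1(\tau<k\le e_0)$, and (16) to $Q_1$. This gives
$$\|\mathbf 1(k>\tau)\Phi\|^2\le o(1)+\frac{C\Lambda^3}N+\frac{C\Lambda^3\lambda}{L\tau}=o(1).$$
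Let $\bar P=\mathbf 1(k\le\tau)$. Split $\bar P=P'+P''$, where $P'$ is the spectral projection of $\bar Pv\bar P$ above $\tau/(\lambda\delta)$. The form $k-\lambda\delta v$ is negative on the range of $P'$. By the Pauli principle,
$$\|P'\Phi\|^2\le\operatorname{rank}P'\le n(b-\lambda\delta).$$
Since $v\ge1/r$, we also have
$$\|P''\Phi\|^2\le\|r^{-1/2}P''\|^2\,\|r^{1/2}\Phi\|^2\le\frac{C\tau L}{\lambda\delta}=C\Lambda^{-1/2}.$$
Adding the three parts gives $N\le n(b-\lambda\delta)+o(1)$. This completes (T1).

*Proof of (T2) and (T3).* By (T1) we may assume $N\le2\omega^{1/5}$ in both. Put $\theta_1=e^{-\omega^{1/4}}$ and $\theta_2=e^{-\omega^{1/3}}$. There are two cases.

(A) The function $n$ is constant on $[\lambda\theta_1^{100},\lambda\theta_1^{-100}]$. This covers (T3). We set $\theta=\theta_1$.

(B) It is not constant there, and $D=1$. By (T1) and (3), $s=O(\omega^{-4/5})$. The phase in (3) therefore varies by $o(1)$ across $[\lambda\theta_2^{100},\lambda\theta_2^{-100}]$. On this larger interval $n$ has just one jump, of size one. We set $\theta=\theta_2$.

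For the rest of the proof, $\prec$ allows a factor $\theta^{-o(1)}$. This includes powers of $\omega$ and of $2^N$.

Put $N_c=n(\lambda\theta^{-100})$ and $N_v=N-N_c$. By (T1), $N_v\ge0$. Take $b=\lambda\beta$, with

$$\beta=N_c+\theta\ \ (N_v\ge2),\qquad\beta=N_c-\omega^{-1}\ \ (N_v=1),\qquad\beta=N_c\ \ (N_v=0).$$

We omit the case $N=N_v=1$, in which (T2) is immediate.

By (6), $k$ has $N_c$ core eigenvalues below $-c\lambda^2\theta^{-200}$. It has at most one further negative eigenvalue $-\varepsilon$. That eigenvalue can occur only in case (B), is simple, and satisfies $\varepsilon\prec\lambda^2$. We call its orbital $\varphi$, and put $\varepsilon=0$ if it is absent.

Let $\ell=\theta L$ and $R_0=\theta^{29}L$, and write $P,S,Q,\Pi$ for the projections at the length $\ell$. Then $P$ is exactly the core projection, and it also equals $P_{\ell'}$ for $\ell'=C\theta^{100}/\lambda$. By (5) and (16),

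$$\|rP\|\prec\theta^{100}L,\qquad\|(1-\Pi)\Psi\|\prec\theta^{50},\qquad\|Q\Phi\|\prec\theta. \tag{19}$$

Decompose $1-P$ into $Q_1$, dyadic pieces of the positive spectrum, and a last piece $S_{\ell''}$ with $L\prec\ell''\le L$ that contains $\varphi$. Then (10) and (16) give $\|r^{-1}(1-P)\Phi\|\prec\lambda$. With (19), this gives $\|\mathbf 1(r\ge R_0/16)r^{-1}\Phi\|\prec\lambda$. The first bound in (10) now yields

$$\|\mathbf 1(r\ge R_0)\,u\Psi\|\prec\lambda. \tag{20}$$

Let $\Theta=S_1\cdots S_{N_v}\Psi$, where the subscripts now label electrons. Let $\mathbf 1_*$ be the indicator of the configurations with $r_i\ge R_0$ for $i\le N_v$ and $r_j<\theta R_0$ for $j>N_v$.

By (19), up to an error $\prec\theta$, $\Psi$ has exactly $N_c$ electrons in $P$ and $N_v$ in $S$. With the same accuracy, by (10) and (19), $S$ acts on $\Psi$ as $\mathbf 1(r\ge R_0)$ and $P$ acts as $\mathbf 1(r<\theta R_0)$. Using permutation symmetry for the second bound, we get

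$$\|\Theta-\mathbf 1_*\Psi\|\prec\theta,\qquad\langle\mathbf 1_*\rangle\ge\frac12\binom N{N_v}^{-1}\succ1. \tag{21}$$

Since $\langle\sum r_i\rangle\le CL$, the Schwarz inequality gives

$$\langle\mathbf 1_*v(x_1)\rangle\succ\lambda\quad(N_v\ge1),\qquad\langle\mathbf 1_*w_{12}\rangle\succ\lambda\quad(N_v\ge2). \tag{22}$$

Regard $\Theta$ as a state of the last $N_c$ electrons, with the other variables as parameters. The eigenvalue equation says

$$\mathcal E(\Theta)=-\sum_{i\le N_v}\Big\langle\Theta,\Big(k_i-\lambda\beta v(x_i)+\lambda\sum_{j>i}w_{ij}\Big)\Psi\Big\rangle. \tag{23}$$

By antisymmetry, $\langle\Theta,\sum_{i\le N_v}k_i\Theta\rangle\ge-\varepsilon\|\Theta\|^2$. In the other terms, remove the region $r_i<R_0$ by (17), and then replace $\Theta$ by $\mathbf 1_*\Psi$ using (20) and (21). On the support of $\mathbf 1_*$ we have $w_{ij}\ge(1-C\theta)v(x_i)$ for $i\le N_v<j$. Each step costs $\prec\lambda^2\theta$, so

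$$\mathcal E(\Theta)\le\varepsilon\|\Theta\|^2-\lambda(N_c-\beta)\sum_{i\le N_v}\langle\mathbf 1_*v(x_i)\rangle-\lambda\sum_{i<j\le N_v}\langle\mathbf 1_*w_{ij}\rangle+\lambda^2\theta^{1-o(1)}. \tag{24}$$

Suppose that $\varphi$ is present and $\beta\ge N_c$. Apply (13) to $\Xi=\Theta$. By (14), used at the length $\ell''$, and by (21),
$$J\le N_c\langle\varphi,v\varphi\rangle\|\Theta\|^2+\lambda\theta^{1-o(1)}.$$
The last two terms of (13) vanish if $N_c=0$. Otherwise let $\Theta'$ be $\Theta$ with electron $N_v+1$ projected onto $\varphi$. This forces a vacancy in the core, so $\|\Theta'\|\prec\theta^{50}$. By the eigenvalue equation, those two terms are sums like (23), with $\Theta'$ on the left and $i\le N_v+1$. By (10) they are $\prec\ell^{-2}\|\Theta'\|\prec\lambda^2\theta$. Therefore

$$\mathcal E(\mathsf c^*\Theta)\le\mathcal E(\Theta)-\varepsilon\|\Theta\|^2+\lambda^2\theta^{1-o(1)}. \tag{25}$$

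The form $\mathcal E$ is nonnegative on all states with at most $N+1$ electrons. We consider the three values of $N_v$ in turn.

- If $N_v\ge2$, then (20), (22) and (24) give $\mathcal E(\Theta)\le\varepsilon\|\Theta\|^2-\lambda^2\theta^{o(1)}$. This is negative if $\varphi$ is absent. If $\varphi$ is present, (25) is negative. So this case is impossible.
- If $N_v=1$, then (22) and (24) make $\mathcal E(\Theta)$ negative unless $\varphi$ is present. Thus we are in case (B), and $n(\lambda(N-1-\omega^{-1}))\ge N$. Also $n(\lambda(N+\omega^{-1}))\le N_c+1=N$.
- If $N_v=0$, then $\Theta=\Psi$, and (25) gives $\varepsilon\prec\lambda^2\theta$. By (6), $n(\lambda(N+\omega^{-1}))>N$ would require $\varepsilon\ge c\lambda^2/\omega$, so it is excluded. The other inequality in (T2) follows from $N=N_c$.

This proves (T2) and (T3), and with them the theorem. ∎

It remains to insert (3). In one dimension the only open channel has $s=\sqrt{\alpha-1/4}$ and $m=1$. Use (ii) for $N\le\omega^{1/5}$ and (i) for larger $N$. Uniformly in $N\ge2$ and in $\alpha\in I$ with $\alpha>1/4$, we find that $N$ electrons are bound precisely when

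$$\pi(N-n_0)<s\left[\ln\frac{4Z}{\alpha(N-1)}+O\big((\ln Z)^{-1/6}\big)\right]+\arg\frac{\Gamma(1+is)\Gamma(1+2is)}{\Gamma(\frac32+is)}. \tag{26}$$

That is, the inequality is sufficient with $-C(\ln Z)^{-1/6}$ as the error term, and necessary with $+C(\ln Z)^{-1/6}$.

For fixed $N$ the threshold has $s\to0$ and $n_0=0$. The last term of (26) is then $s(\ln4-2-2\gamma)+O(s^3)$. Since $p/p_{\rm crit}=1+4s^2$, formula (1) follows.

Next fix a supercritical $\alpha$, nonexceptional if $D=1$. By (3), $n(b)=\sigma\ln(1/b)+O(1)$, with $\sigma$ as below. Part (i) then shows that the largest bound number is

$$N_{\max}=\sigma\,(\ln Z-\ln\ln Z)+O(1),\qquad\sigma=\frac g\pi\sum_{\rm open}s_j. \tag{27}$$

Moreover, (T1) gives the exact value $N_{\max}=n(\lambda\sigma\omega)$, unless $n$ jumps between $\lambda(\sigma\omega-2\delta)$ and $\lambda(\sigma\omega+2\delta)$.

Finally, let $D=3$ and fix $N\ge2$. The one-electron critical value $\alpha_c$ solves $\mu_0(\alpha_c)=-1/4$, and $\mu_0'(\alpha)<0$ for $\alpha>0$ [4]. Just above $\alpha_c$ only one channel is open, with $s^2\sim|\mu_0'(\alpha_c)|(\alpha-\alpha_c)$. By (i), $N$ is bound when $s\omega/\pi$ exceeds $\lceil N/2\rceil$ by a fixed amount. By (iii), it is not bound when $s\omega/\pi$ lies below $\lceil N/2\rceil$ and stays away from the positive integers.

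Let $p_N^{(3)}$ be the supremum of the moments $p\le2p^{(3)}_{\rm crit}$ at which $N$ is not bound. Then

$$p_N^{(3)}=p^{(3)}_{\rm crit}\left[1+\frac{\pi^2\lceil N/2\rceil^2+o(1)}{\alpha_c|\mu_0'(\alpha_c)|\,(\ln Z)^2}\right]. \tag{28}$$

For $N=2$, the case studied in [6,7], formula (28) also gives the smallest moment that binds. For fixed $N\ge3$ in three dimensions, we have not excluded narrow additional windows of binding near the smaller integer values of $s\omega/\pi$.

**Conclusion:** The one-electron threshold of JNS extends to $N$ interacting electrons as the criterion (26), which for fixed $N$ gives the critical moment (1). In three dimensions the corresponding threshold is (28). In particular, the moment needed to bind a dianion tends to the one-electron value at the rate $(\ln Z)^{-2}$. In both dimensions the largest number of electrons bound by a fixed supercritical moment is $\sigma(\ln Z-\ln\ln Z)+O(1)$. These results are asymptotic in $Z$, and in one dimension they leave out a discrete set of moments above $8p_{\rm crit}$.
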